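\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,graphicx,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\prt}{\mathbin{\rotatebox[origin=c]{180}{$\&$}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{cohthm}{Categorical Coherence Theorem}
\newtheorem*{funthm}{Functorial Coherence Theorem}
\newtheorem*{hardthm}{Complexity Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\title{Linearly distributive coherence in the presence of units}
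\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Unitless linearly distributive categories are coherent, and so are the
Frobenius functors between them. We determine how much of this survives when
the two units are put back. Parallel structural morphisms agree whenever
neither their source nor their target contains both units. The same holds
for Frobenius linearly distributive functors, provided that in the source and
target the functor is not applied to an expression made of units alone.

If both units are allowed, it is PSPACE-complete to decide whether a formal
diagram commutes. It is also PSPACE-complete to decide whether all structural
morphisms with a given source and target agree. No symmetry is assumed. The
proofs use a description of morphisms by non-crossing chords in a disc.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

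\section{Introduction}

In a monoidal category one may compute without writing down brackets or
units. Mac Lane's coherence theorem guarantees that all ways of restoring them
give the same morphism. This article asks how far the same is true when there
are two tensor products, each with its own unit.

\subsection{Coherence without units}
A linearly distributive (LD) category \cite{CS97} has two monoidal structures
$(\ot,1)$ and $(\prt,K)$, connected by distributors
\[
\delta^l\colon A\ot(B\prt C)\to(A\ot B)\prt C,\qquad
\delta^r\colon (A\prt B)\ot C\to A\prt(B\ot C),
\]
which need not be invertible. If both units are discarded, every formal diagram
commutes. This was proved by Do\v sen and Petri\'c \cite[\S7]{DP04} and, by a
different method, by Demirdilek, Reiher and Schweigert \cite{DRS26a}. The latter
authors also proved coherence for unitless Frobenius LD functors.

\subsection{An instructive example}
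With units, the functor $L=K\ot-$ is left adjoint to $R=1\prt-$. The counit gives
two morphisms $LRLR(A)\to LR(A)$, and these differ in a category of bimodules
\cite[\S5.1]{DRS26a}. Here the source contains both units, and so does the
target. This leaves two questions. Which uses of units are harmless? And is there
a manageable description of the diagrams that commute in general?

\subsection{Earlier work on units}
Blute, Cockett, Seely and Trimble \cite{BCST96} described morphisms of free LD
categories by proof nets, modulo rewiring of the links that attach units.
Schneck \cite{Sch99} sharpened this in the non-symmetric case and obtained a
decision procedure for equality. The recent paper \cite{DRS26b} studies coherence
with units when the distributors are invertible. For \emph{symmetric}
$*$-autonomous categories, Heijltjes and Houston \cite{HH16} proved that equality
of morphisms is PSPACE-complete. Their encoding permutes formulas freely, which
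is impossible in our setting. We are not aware of an earlier hardness result for
equality of morphisms in the non-symmetric case.

\subsection{Summary and main results}
Section~\ref{sec:prelim} recalls free LD categories and their sequent calculus.
Section~\ref{sec:nets} identifies morphisms with systems of non-crossing chords,
modulo moving one chord at a time (Theorem~\ref{thm:nets}). This is a variant of
the rewiring theorems of \cite{BCST96,Sch99,Hug12}, which we prove in the form
we need. Assigning a $\prt$ to each $\ot$, subject to an acyclicity
condition, is a device taken from the proof nets of Pentus \cite{Pen06}.

Section~\ref{sec:encoding} encodes Boolean formulas by objects. The idea of
representing a clause by a potential cycle also comes from \cite{Pen06}, where it
is used to show that derivability is NP-complete. The idea of reducing from a
reconfiguration problem comes from \cite{HH16}. The main new ingredient is a
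planar switch that can be moved reversibly between two states, but never
serves as both at once.

The main results are proved in Section~\ref{sec:thms}. The first two extend the
coherence theorems of \cite{DRS26a}, for invertible associators, to LD categories
with units. Their hypotheses are vacuous for objects without units. They restrict
only the source and the target, so a morphism may pass through arbitrary objects.

\begin{cohthm}[Theorem~\ref{thm:cat}]
Let $X,Y$ be objects of the free LD category with units on a set. If neither $X$
nor $Y$ contains both $1$ and $K$, there is at most one morphism $X\to Y$.
\end{cohthm}

\begin{funthm}[Theorem~\ref{thm:fun}]
The same holds in the target of the free Frobenius LD functor $F$ with units,
provided that every expression $F(A)$ in $X$ and $Y$ contains a generator.
\end{funthm}

None of these hypotheses can be omitted (Example~\ref{ex:lewis} and
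Remark~\ref{rem:sharp}). One would like to replace them by an efficient criterion
that is both necessary and sufficient. The third result shows that there is none,
unless $\mathrm P=\mathrm{PSPACE}$. The \emph{solution graph} of a Boolean formula
has the satisfying assignments as vertices. Two of them are adjacent if they
differ in one variable.

\begin{hardthm}[Proposition~\ref{prop:components} and Theorem~\ref{thm:hard}]
From a formula $\varphi$ in conjunctive normal form one can construct, in
polynomial time, an object $Y_\varphi$ made of units such that the morphisms
$1\to Y_\varphi$ correspond bijectively to the components of the solution graph
of $\varphi$. In the free LD category with units, it is PSPACE-complete to decide
whether two given morphisms are equal, and also whether a given hom-set has at
most one element.
\end{hardthm}

\section{Preliminaries}\label{sec:prelim}

\subsection{LD categories and their functors}
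All monoidal structures have units and invertible associators. We write
$\lambda,\rho$ for the unitors of $\ot$ and $\bar\lambda,\bar\rho$ for those of
$\prt$.

\begin{definition}[\cite{CS97,CS99}]
An \emph{LD category} has monoidal structures $(\ot,1)$, $(\prt,K)$ and natural
distributors that satisfy the pentagon axioms of \cite[\S2.1]{DRS26a} and the
triangle axioms
\begin{align*}
(\lambda_A\prt B)\circ\delta^l_{1,A,B}&=\lambda_{A\prt B},&
(A\prt\rho_B)\circ\delta^r_{A,B,1}&=\rho_{A\prt B},\\
\bar\lambda_{A\ot B}\circ\delta^r_{K,A,B}&=\bar\lambda_A\ot B,&
\bar\rho_{A\ot B}\circ\delta^l_{A,B,K}&=A\ot\bar\rho_B .
\end{align*}
A \emph{Frobenius LD functor} is lax monoidal for $(\ot,1)$, oplax monoidal for
$(\prt,K)$, and satisfies the hexagons (H2) and (H3) of \cite[\S2.1]{DRS26a}.
\end{definition}

Fix a set of \emph{generators}. Let $\cC$ be the free LD category on this set, and
let $F\colon\cC\to\cD$ be the free Frobenius LD functor. They are given by
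generators and relations as in \cite[\S2.2]{DRS26a}, with the unit data and
axioms added. Objects of $\cC$ are formulas built from generators, $1$ and $K$
using $\ot$ and $\prt$. Objects of $\cD$ are built in the same way from the symbols
$F(A)$, $A\in\cC$, and from $1$ and $K$. A formal diagram commutes in every LD
category if and only if it commutes in $\cC$.

\subsection{Polymorphisms and derivations}
A \emph{sequent} $\Gamma\vdash\Delta$ is a pair of finite lists of objects.
A \emph{polymorphism} $\Gamma\to\Delta$ is a morphism from the $\ot$-product of
$\Gamma$ to the $\prt$-product of $\Delta$, where empty products are units.
Polymorphisms $\Gamma\to\Delta_1,A,\Delta_2$ and $\Gamma_1,A,\Gamma_2\to\Delta$
have a composite $\Gamma_1,\Gamma,\Gamma_2\to\Delta_1,\Delta,\Delta_2$, their
\emph{cut}, if for each $i=1,2$ one of $\Gamma_i,\Delta_i$ is empty. Consider the
following rules.
\begin{itemize}
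\item[(R1)] Replace adjacent entries $A,B$ by $A\ot B$ in the source, or by
$A\prt B$ in the target.
\item[(R2)] Insert an entry $1$ in the source, or an entry $K$ in the target.
\item[(R3)] Cut two polymorphisms, along $A$ and $B$ respectively, with the
canonical polymorphism $A,B\to A\ot B$ or $A\prt B\to A,B$.
\end{itemize}
The \emph{axioms} of $\cC$ are the identities ${}\vdash1$, $K\vdash{}$, and
$a\vdash a$ for generators $a$. The axioms of $\cD$ are ${}\vdash1$, $K\vdash{}$,
and the images $F(A_1),\dots,F(A_m)\to F(B_1),\dots,F(B_n)$ of polymorphisms
of $\cC$. We use two standard facts \cite{CS97,BCST96,Sch99}.
\begin{itemize}
\item[(F1)] Cut satisfies the associativity and interchange laws of a planar
polycategory. The rules (R1) and (R2) are bijections that commute with each other
and with cuts along other entries. Hence independent applications of rules may be
interchanged.
\item[(F2)] \emph{Cut elimination.} Every polymorphism of $\cC$ is obtained from
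axioms by (R1)--(R3).
\end{itemize}
Fact (F2) also holds in $\cD$. Indeed, the structure maps of $F$ arise from axioms
by (R1) and (R2). The only new case in the usual elimination procedure is a cut
between two images of polymorphisms. This is again such an image, because
Frobenius LD functors preserve cuts; see \cite[\S2.3]{Bla23}.

\section{Morphisms in free LD categories}\label{sec:nets}

\subsection{Nets and flips}
Write a sequent $\Gamma\vdash\Delta$ of $\cC$ on a circle, with $\Gamma$ on the
upper half and $\Delta$ on the lower half, both from left to right. Occurrences of
generators and units are \emph{leaves}. Between consecutive leaves lies one
\emph{corner}: a connective, a comma, or one of the two \emph{ends} where the halves
meet. If one list is empty, the two ends form a single corner. We use the
following names.
\begin{center}
\begin{tabular}{c|cccc}
 & \emph{token} & \emph{blank} & \emph{fork} & \emph{gap}\\ \hline
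in $\Gamma$ & $K$ & $1$ & $\prt$ & $\ot$\\
in $\Delta$ & $1$ & $K$ & $\ot$ & $\prt$
\end{tabular}
\end{center}
Commas and ends are also gaps. The \emph{scope} of a fork is the subformula whose
main connective it is. A corner is \emph{exposed} if it lies in the scope of no
fork other than itself.

\begin{definition}
A \emph{dissection} is a map $x$ from forks to gaps with two properties.
\begin{enumerate}
\item[(i)] The chords $[t,x(t)]$ do not cross; they may share endpoints.
\item[(ii)] Apart from blanks, the leaves of each region cut out by the chords are
either a single token, or two occurrences of the same generator, one on each half.
\end{enumerate}
For forks $s,t$, draw an arrow $s\to t$ if $x(t)$ lies in the scope of $s$, or if
$t\ne s$ lies in the scope of $s$. A \emph{net} is a dissection whose arrows form
no directed cycle, loops included. A \emph{flip} passes from a net to another net
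by changing one chord. Flips generate an equivalence relation $\sim$, whose set of
classes we denote by $\cN(\Gamma;\Delta)$.
\end{definition}

If a dissection exists, then $\Gamma$ and $\Delta$ contain the same word of
generators, and by planarity (ii) pairs the $i$th upper occurrence with the $i$th
lower one. We call these pairs \emph{links}. Give weight $1$ to tokens,
$\frac12$ to generators, $-1$ to forks, and $0$ to everything else. A chord from a
fork to a gap is \emph{balanced} if it separates no link and both of its open arcs
have weight $1$.

\begin{lemma}\label{lem:weight}
A sequent with a dissection has weight $1$. On a sequent of weight $1$ with the
same word of generators on both sides, a non-crossing system of chords, one for
each fork, is a dissection if and only if all its chords are balanced.
\end{lemma}

\begin{proof}
In a dissection the leaves of each region have weight $1$, and $k$ chords cut out
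$k+1$ regions. Apply this to the disc and to each side of a chord. Conversely,
suppose that all chords are balanced. Each chord bounding a region cuts off an arc
that, together with the fork of the chord, has weight $0$. Hence the leaves of the
region have weight $1$. Since no link is separated, (ii) follows.
\end{proof}

An exposed fork $t$ and an exposed gap $g$ \emph{split} a sequent into two sequents,
its \emph{pieces}: undo (R1) until $t$ is the main connective of an entry and $g$
is a comma or an end, and cut along $[t,g]$. In each piece the chord shrinks to a
single gap, the \emph{junction}. The pieces are exactly the premises of an
instance of (R3).

\begin{lemma}\label{lem:split}
Let $t$ and $g$ be exposed. Nets with $x(t)=g$ correspond bijectively to pairs of
nets on the two pieces, and flips in a piece give flips of the whole net. Every
net with a fork has a chord with both endpoints exposed.
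\end{lemma}

\begin{proof}
Every other chord and every other scope lies within one piece, and no arrow enters
$t$. This proves the first assertion. For the second, take a fork that no arrow
enters.
\end{proof}

We call such a fork \emph{minimal}. We will also use the following observation.
\begin{equation}\label{eq:union}
\text{The arrows of two nets related by a flip are jointly acyclic.}
\end{equation}
Indeed, the two nets differ only in the arrows entering one fork, and a shortest
cycle uses at most one of these.

\begin{lemma}\label{lem:gather}
Let $x,y$ be nets whose arrows are jointly acyclic. If there is a gap $g$ with
$y(t)\in\{x(t),g\}$ for all $t$, then $x$ can be turned into $y$ by flips that move
these chords to $g$ one at a time.
\end{lemma}

\begin{proof}
Cut the circle open at $g$. The chords of $x$ not ending in $g$ become intervals.
Among the forks with $x(t)\neq y(t)$, choose one with a maximal interval. If $t$ were
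interior to the interval of a fork $s$, then $x(s)=y(s)$ by maximality, and two
chords of $y$ would cross. Thus $[t,g]$ crosses no other chord of $x$. Moving the
chord of $t$ to $g$ gives a net by Lemma~\ref{lem:weight} and joint acyclicity.
Now repeat.
\end{proof}

\subsection{From nets to morphisms}
A net can be taken apart by three operations: undoing (R1), deleting a blank entry
and merging its two adjacent gaps, and splitting at a minimal fork. This ends with
axioms. Applying the corresponding rules in reverse order gives a polymorphism
$\ev(x)$. Any two available operations commute, and by (F1) so do the rules. By
induction, $\ev(x)$ is therefore independent of all choices.

\begin{lemma}\label{lem:ev}
Every polymorphism has the form $\ev(x)$, and $x\sim y$ implies $\ev(x)=\ev(y)$.
\end{lemma}

\begin{proof}
A derivation as in (F2) builds a net, by Lemma~\ref{lem:split}. For the second
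claim, let $x,y$ differ exactly at $t$, and use induction on the number of forks.
If a fork $s\ne t$ is minimal, split both nets at $s$ and apply the induction
hypothesis.

Otherwise, by \eqref{eq:union}, $t$ is minimal in both nets. Let $I$ be the arc
between the exposed gaps $x(t)$ and $y(t)$ that avoids $t$. Since no chord crosses
$[t,x(t)]$ or $[t,y(t)]$, a chord with an endpoint in the interior of $I$ has both
endpoints in $I$. No arrow enters the set of forks of $I$ from outside. As $t$ is
the only minimal fork, $I$ contains no fork. The flip therefore moves all leaves of
$I$ from one region to another. It does not change how the non-blank leaves are
grouped into regions, so the leaves of $I$ are blanks. After these are deleted,
$x$ and $y$ coincide.
\end{proof}

\subsection{From morphisms to nets}
An \emph{atomic} morphism applies an associator, a unitor, an inverse of one of
these, or a distributor to a subformula.

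\begin{lemma}\label{lem:functor}
For every list $\Gamma$, the assignment $Y\mapsto\cN(\Gamma;Y)$ extends to a
functor $\cC\to\mathsf{Set}$.
\end{lemma}

\begin{proof}
We define the action of atomic morphisms and then check the relations.

\smallskip\noindent\emph{Associators and distributors.}
These change only brackets, and we leave all chords in place. We have to show that
nets remain nets. Distributors shrink a scope, and $\prt$-associators change no
scope. Consider the passage from $A\ot_t(B\ot_sC)$ to $(A\ot_tB)\ot_sC$; the
opposite direction is symmetric. If a fork other than $t$ is minimal, split there
and use induction. Otherwise split at $t$. The piece containing $s$ has a minimal
fork. This must be $s$, since any other would have been minimal before. Thus $x(s)$
is exposed. With the new bracketing, we can split at $s$ and then at $t$, obtaining
the same three pieces.

\smallskip
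We describe the left unitors; the right ones are symmetric. For a subformula $A$ of
$Y$, let $u$ be the corner immediately to its left. Put $\bar u=u$ if $u$ is a gap,
and $\bar u=x(u)$ if $u$ is a fork. Since $u$ is an end or the main connective of
a subformula containing $A$, we have:
\begin{itemize}
\item[($*$)] If $\bar u$ lies in the scope of $s$, then either $A$ lies in the
scope of $s$, or $s\to u$ and $A$ lies in the scope of $u$.
\end{itemize}

\smallskip\noindent\emph{The unit $1$.}
For $A\to1\ot_tA$, add the chord $[t,\bar u]$. It cuts off a region whose only leaf
is the new token. By ($*$), a path $s\to t\to r$ can be replaced by $s\to r$ or
$s\to u\to r$, so the result is a net. A flip at a fork other than $u$ remains a
flip. A flip at $u$ moves the chords of both $u$ and $t$. In this case
Lemma~\ref{lem:gather} applies, by \eqref{eq:union} and the same replacement of
paths. So insertion is defined on classes.

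For $1\ot_tA\to A$, delete the token, the fork $t$ and its chord. This merges the
region of the token with a neighbouring region, creates no arrow, and respects
flips. Deleting and then inserting changes at most the chord of $t$. Hence the two
maps are mutually inverse on classes.

\smallskip\noindent\emph{The unit $K$.}
For $A\to K\prt_pA$, keep all chords. This identifies the old nets with the new
nets in which no chord ends in $p$. Given any new net $x$, define $x^-$ by moving
all chords that end in $p$ to $\bar u$. Their endpoints slide past $K$ and, if $u$
is a fork, along the chord of $u$. So $x^-$ is a dissection. By ($*$) for
$K\prt A$, each arrow of $x^-$ is a path of arrows of $x$. Therefore $x^-$ is a net,
and $x\sim x^-$ by Lemma~\ref{lem:gather}.

Let $x,y$ differ by a flip at $t$. If $t\ne u$, then $x^-,y^-$ differ at most at
$t$. If $t=u$, then \eqref{eq:union} and Lemma~\ref{lem:gather}, with $g=y(u)$,
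connect $x^-$ to $y^-$ through nets avoiding $p$. Thus $x\mapsto x^-$ is inverse to
insertion on classes, and we let $K\prt A\to A$ act by it.

\smallskip\noindent\emph{Relations.}
Besides invertibility, the relations among atomic morphisms are commutation in
disjoint subformulas, naturality, the pentagons and the triangles. Each can be
written so that unitors only insert units. Both sides then keep the old chords and
add one chord for each inserted $1$.

Except in the two monoidal triangles, the old symbols end up in the same places on
both sides. If there is at most one new chord, the results differ by at most a
flip. If there are two, the results agree, because one insertion of $1$ does not
change the gap $\bar u$ used by the other: the corner $u$ either stays, or is
replaced by a new fork whose chord ends in $\bar u$. In the triangle for
$A\ot1\ot B$, on either side, both displayed forks are joined to the endpoint of
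the old chord. In the triangle for $A\prt K\prt B$, the two results are of the form
$x$ and $x^-$.
\end{proof}

We write $f\cdot[x]$ for this action. It is \emph{local} in the following sense. If
a net is split into pieces and $f$ acts on a subformula within one piece, then $f$
acts on that piece and leaves the others unchanged. This holds because the
constructions above refer only to $\bar u$, which is the junction whenever $u$ is
an endpoint of a splitting chord.

\begin{theorem}\label{thm:nets}
The map $\ev$ is a bijection from $\cN(\Gamma;\Delta)$ to the set of polymorphisms
$\Gamma\to\Delta$ of $\cC$.
\end{theorem}

\begin{proof}
Let $\iota_\Gamma$ be the net from $\Gamma$ to its $\ot$-product that joins each
connective or comma of the source to its copy in the target. Identify a target list
with its $\prt$-product. For the empty list this adds a blank, which does not
affect the classes, by the argument for $K$ above. By Lemma~\ref{lem:ev} it
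suffices to prove
\begin{equation}\label{eq:inverse}
\ev(x)\cdot[\iota_\Gamma]=[x].
\end{equation}
We use induction on the number of forks. Without forks there is only one net.
Rule (R1) affects neither side of \eqref{eq:inverse}, so we may split $x$ into
$x_1,x_2$ with values $f_1,f_2$. Up to reflection there are four cases. Below,
$\delta$ denotes a composite of associators and distributors, which moves no chord.

\emph{First case:} $f_1\colon\Gamma_1\to\Delta_1,A$ and
$f_2\colon\Gamma_2\to B,\Delta_2$, with $\Gamma_1,\Gamma_2$ non-empty. Then
$\ev(x)=\delta\circ(f_1\ot f_2)$. The net $\iota_\Gamma$ splits into
$\iota_{\Gamma_1}$ and $\iota_{\Gamma_2}$, so locality and induction give
\eqref{eq:inverse}.

\emph{Second case:} $f_1\colon\Gamma\to\Delta_1,A,\Delta_3$ and
$f_2\colon\varnothing\to B,\Delta_2$. Then $\ev(x)$ applies $f_1$, then
$A\to A\ot1$, then $f_2$ to the new $1$, and finally $\delta$. The first step gives
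$[x_1]$. The second adds a chord to the gap after $A$, cutting off the piece
$\vdash1$. The third turns this piece into $[x_2]$.

\emph{Third case:} $f_1\colon\Gamma_1,A\to\Delta_1$ and
$f_2\colon B,\Gamma_2\to\Delta_2$, with $\Delta_1,\Delta_2$ non-empty. Then
$\ev(x)=(f_1\prt f_2)\circ\delta$. After $\delta$, the net $\iota_\Gamma$ splits at
the fork of $A\prt B$ into $\iota_{\Gamma_1,A}$ and $\iota_{B,\Gamma_2}$. Conclude
as in the first case.

\emph{Fourth case:} $f_1\colon\Gamma_1,A,\Gamma_3\to\Delta$ and
$f_2\colon B,\Gamma_2\to\varnothing$. Then $\ev(x)$ applies a map $\delta$ to
$\Gamma_1\ot(A\prt(B\ot\Gamma_2))\ot\Gamma_3$, then $f_2$, then $A\prt K\to A$, and
finally $f_1$. After $\delta$, splitting at the outer tensor signs and then at the
fork of $A\prt B$ exhibits $\iota_{B,\Gamma_2}$ as a piece, which $f_2$ turns into
$[x_2]$. Deleting $K$ moves the chord of that fork to the gap after $\Gamma_2$. The
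other piece is now $\iota_{\Gamma_1,A,\Gamma_3}$, which $f_1$ turns into $[x_1]$.
\end{proof}

\begin{example}
The example from the introduction is the sequent
\[
K\ot_p(1\prt_s(K\ot_{p'}(1\prt_{s'}a)))\;\vdash\;K\ot_t(1\prt_qa).
\]
Let $e$ be its left end. There are two nets, sending $(s,s',t)$ to $(q,q,p)$ and to
$(e,q,p')$. They differ in two chords, so there are exactly two morphisms.
\end{example}

\section{Encoding Boolean formulas}\label{sec:encoding}
In this section sequents have empty source and no generators. We write them as
lists. Rotating a list does not affect its nets, and we undo (R1) without comment.
Recall that $L(A)=K\ot A$.

\subsection{One-way lists}
A list is \emph{one-way} if each of its forks has left argument $K$. Its entries
may then be taken to be $1$, $K$, or of the form $L(B)$. The main fork of an entry
$L(B)$ is \emph{ready} if, cyclically, this entry ends a segment
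$1,K,\dots,K,L(B)$, possibly without any entry $K$. Its \emph{short chord} ends in
the gap before this $1$. Replacing the segment by $B$ is a \emph{reduction}. By
Lemma~\ref{lem:split}, a list has a net if one of its reductions does.

A list is \emph{flat} if its entries are $1$ or $L^k(K)$ with $k\ge0$. A flat list
of weight $1$ has a net: if it has a fork, then it has a token, hence a ready fork,
and it reduces to a smaller flat list of weight $1$.

\begin{lemma}\label{lem:oneway}
Any two nets on a one-way list are equivalent.
\end{lemma}

\begin{proof}
We use induction on the number of forks three times.

First, every net with a fork is equivalent to a net with a short chord. Split at a
minimal fork $t$, and consider the piece containing the left argument of $t$. If
this piece has no fork, then $t$ is ready and one flip makes its chord short.
Otherwise we may assume by induction that some fork $s$ has a short chord within
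the piece. This chord is short in the whole list, unless the junction lies between
$s$ and its token. In that case this token is the last non-blank entry before the
entry of $t$, so $t$ is ready. No chord ends between the token and $t$, as it would
cross the chord of $s$. Hence we can flip $t$ to its short chord.

Second, for any ready fork $t$, every net is equivalent to one in which the chord
of $t$ is short. By the first step, some fork $s$ may be assumed to have a short
chord. If $s\ne t$, then $t$ is still ready after the reduction at $s$, and
induction applies.

Finally, any two nets with a fork may now be assumed to share a short chord. Split
along it and apply induction.
\end{proof}

\subsection{The switch}
Put
\begin{gather*}
E_1=L(K)\prt1,\qquad E_3=L^3(K)\prt1\prt1\prt1,\qquad D=L^3(1\prt1\prt1),\\
G=L(1\prt1),\qquad G'=1\prt E_3 .
\end{gather*}
The first three objects have weight $0$, and the last two have weight $1$.
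Informally, $E_k$ can lend $k$ tokens, while $G$ must borrow one and $D$ must borrow
three.

Let $d<M$ be positive multiples of $3$. A \emph{row} is the sequence
$Z_1,\dots,Z_{M+2}$ with
\[
Z_d=D,\qquad Z_{d+2}=E_3,\qquad Z_j=E_1\ \text{ otherwise}.
\]
For $p\le q$, the \emph{interval} $(p,q]$ is the list $Z_q,Z_{q-1},\dots,Z_{p+1}$.
An interval is \emph{good} if it contains $E_3$ or does not contain $D$.

\begin{lemma}\label{lem:intervals}
Let $I$ be an interval.
\begin{enumerate}
\item[(i)] The list $I,G$ has a net if and only if $I$ is non-empty and good.
\item[(ii)] The list $I,G'$ has a net.
\item[(iii)] If $I$ is good, then the list $1,I$ has a net.
\end{enumerate}
\end{lemma}

\begin{proof}
The segment $1,E_1$ reduces to $K,1$. Hence a segment $E_3,E_1,\dots,E_1,D$ reduces
to a flat segment ending in a token. So every non-empty good interval reduces to a
flat segment ending in a token, which can be used to reduce $G$. In (ii), an entry
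$D$ is always cyclically preceded by $E_3,E_1,\dots,E_1$. Thus all lists claimed to
have nets reduce to flat lists of weight $1$.

Conversely, in the list $G$ alone, the fork has no balanced chord ending outside its
scope. Suppose that $I$ contains $D$ but not $E_3$, and let $t$ be the innermost
fork of $D$. In a net on $I,G$, the chord of $t$ ends outside $D$. The arc from this
endpoint forward to $D$ is a final segment of a list of copies of $E_1$ and one
$G$, so it has weight at most $2$. Continuing to $t$ adds two forks. Hence the chord
is not balanced.
\end{proof}

\begin{definition}
A sequence $0=p_0\le p_1\le\dots\le p_M\le M+2$ is \emph{admissible} if the interval
$I_j=(p_{j-1},p_j]$ is non-empty and good for every $j\neq d$. It is \emph{off} if
$p_d=d-1$.
\end{definition}

The next lemma shows that $p_d$ and a later entry cannot both take their smallest
possible values. This is what makes a row a switch.

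\begin{lemma}\label{lem:bounds}
Every admissible sequence has the following properties.
\begin{enumerate}
\item[(i)] $p_d\ge d-1$, and $p_j\ge j$ for $j\ne d$.
\item[(ii)] If the sequence is off, then $p_j\ge j+1$ for $j>d$.
\item[(iii)] $p_j\le j+2$ if $j\ge d$ or $3$ divides $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The intervals $I_j$ with $j\neq d$ are non-empty. If $p_d=d-1$, then $I_{d+1}$
contains $D$ and hence $Z_{d+2}$. These facts give (i), (ii), and (iii) for
$j\ge d$. Suppose that $j\le d-3$ and $p_j\ge j+3$. Since $p_{d-1}\le p_d\le d+2$,
this forces $p_{d-2}=d+1$ and $p_{d-1}=d+2$. Then the interval containing $D$ has
index less than $d-1$ and is not good, a contradiction.
\end{proof}

\subsection{The object associated with a formula}
Let $\varphi$ be in conjunctive normal form. Number its variables by $1,\dots,n$ and
its clauses by $n+1,\dots,m$. We delete clauses containing complementary literals.
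Adding a fresh variable together with a clause forcing it to be true, we may assume
$m>n\ge1$. Neither step changes the solution graph. Put $M=3m$ and $N=2n$, and
number the literals by $i=1,\dots,N$, modulo $N$.

\begin{construction}
For a literal $i$ of the variable $v$, let $Z^i_1,\dots,Z^i_{M+2}$ be the row with
$d=3v$. Put $G^i_d=G'$ and $G^i_j=G$ for the other $j\in\{1,\dots,M\}$. Define
$\theta^i_0=1$, $\theta^i_{m+1}=M+3$, and for $1\le k\le m$,
\[
\theta^i_k=\begin{cases}
3k+1&\text{if $k$ is a clause containing the literal $i$,}\\
3k&\text{otherwise.}
\end{cases}
\]
For $0\le k\le m$, let $W^i_k$ be the $\prt$-product of the $Z^i_j$ with
$\theta^i_k\le j<\theta^i_{k+1}$, in order of decreasing $j$. Let
$U^1=L^{5N-6}(K)$ and $U^i=1\prt1\prt1\prt1\prt1$ for $2\le i\le N$. Finally set
\begin{align*}
T^i_m&=U^i\prt W^i_m,\\
T^i_{k-1}&=\bigl(G^{i-1}_{3k-2}\ot(G^{i-1}_{3k-1}\ot(G^{i-1}_{3k}\ot T^i_k))\bigr)
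\prt W^i_{k-1}\qquad(1\le k\le m),\\
Y_\varphi&=T^1_0\prt\dots\prt T^N_0 .
\end{align*}
\end{construction}

The object $Y_\varphi$ has size $O(nm)$ and weight $1$. Let $r^i_j$ be the fork
immediately after $G^i_j$. We call these forks \emph{principal}. Around the circle,
$Y_\varphi$ reads $U^1\prt B^1\,U^2\prt B^2\cdots U^N\prt B^N$, with blocks
\[
B^i\;=\;Z^i_{M+2}\prt\dots\prt Z^i_1\prt
G^i_1\,r^i_1\,G^i_2\,r^i_2\cdots G^i_M\,r^i_M .
\]
\emph{Position} $p\ge1$ of row $i$ is the gap immediately before $Z^i_p$, and
position $0$ is the gap after $Z^i_1$. By construction,
\begin{equation}\label{eq:scope}
\text{position $p$ of row $i$ is in the scope of $r^{i-1}_j$}
\iff p\ge\theta^i_{\lceil j/3\rceil},
\end{equation}
and positions of row $i$ lie in no other scopes.

\begin{definition}
An admissible sequence $(p^i_j)_j$ for row $i$ \emph{covers} $k$ if
$p^i_{3k}<\theta^i_k$. A \emph{state} is a choice of an admissible sequence for
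every row such that each $k\in\{1,\dots,m\}$ is covered by some row.
\end{definition}

By Lemma~\ref{lem:bounds}, a row that is off covers its variable and nothing else.
A row that is not off can cover only clauses containing its literal.

\begin{lemma}\label{lem:states}
In every net on $Y_\varphi$, the chord of $r^i_j$ ends at a position $p^i_j$ of row
$i$, and these positions form a state. Every state arises in this way, and nets with
the same state are equivalent.
\end{lemma}

\begin{proof}
Cut the circle open just before $B^1$. The \emph{height} of a gap is the weight of
everything preceding it. Put $h=5(i-1)$. The gaps of $B^i$ have heights between
$h-3$ and $h+1$, and those inside $U^{i+1}$, for $i<N$, have heights
$h+1,\dots,h+4$. There is no gap inside $U^1$. Within row $i$, exactly the positions
have height $h$.

A balanced chord from $r^i_j$ ends at an earlier gap of height $h$ or a later gap of
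height $h+1$. Such a later gap lies in the scope of $r^i_j$, as do the gaps of
$G^i_j$. If the chord ended in $G^i_l$ with $l<j$, it would confine the chord of
$r^i_l$ to the scope of $r^i_l$. So it ends at a position $p^i_j$. Since chords do
not cross, $p^i_j$ is weakly increasing in $j$.

All arrows into principal forks come from principal forks. We can therefore split
along all their chords first. The pieces are the lists $I^i_j,G^i_j$ and one central
list, made of the $U^i$ and the intervals $(p^i_M,M+2]$. By
Lemma~\ref{lem:intervals}, the former all have nets exactly when the sequences are
admissible. In that case the central list is flat of weight $1$, so it has a net as
well. All pieces are one-way. By Lemmas~\ref{lem:split} and~\ref{lem:oneway}, it
remains to show the following for admissible sequences: the arrows among principal
forks are acyclic if and only if every $k$ is covered.

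Call $\lceil j/3\rceil$ the \emph{level} of $r^i_j$. The arrows are $r^i_l\to r^i_j$
for $l<j$, and the arrows $r^{i-1}_l\to r^i_j$ given by \eqref{eq:scope}. If $r^i_j$
has level $k$, then $p^i_j\le p^i_{3k}\le3k+2<\theta^i_{k+1}$ by
Lemma~\ref{lem:bounds}(iii). Hence no arrow decreases the level. A cycle must
therefore stay at one level $k$ and pass through all rows, which forces
$p^i_{3k}\ge\theta^i_k$ for all $i$. Conversely, if these inequalities hold, the
forks $r^i_{3k}$ form a cycle.
\end{proof}

Thus each state determines a class of nets. A \emph{move} passes between two states
by changing a single entry $p^i_j$ from $p$ to $q$ or back, where $(p,q]$ is a good
interval of row~$i$.

\begin{lemma}\label{lem:move}
States related by a move determine the same class.
\end{lemma}

\begin{proof}
The chord of $r^i_j$ borders two pieces, and the move transfers $I=(p,q]$ from one
to the other. For each of them choose a net in the state in which it does not
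contain $I$. Choose nets on all other pieces as well. By
Lemma~\ref{lem:intervals}(iii) there is a net on $1,I$. It provides chords for the
forks of $I$, ending within $I$ or at its two ends.

Complete these chords by joining $r^i_j$ to $p$ or to $q$. In both cases the chords
do not cross, and they are balanced because $I$ has weight $0$. There is no cycle,
because no arrow leaves the set of forks of $I$. We obtain nets for the two states
that differ by a flip.
\end{proof}

\subsection{Normal form of states}
The \emph{standard} admissible sequences are
\[
\mathrm{ON}\colon\ p_j=j,\qquad\qquad
\mathrm{OFF}\colon\ p_j=\begin{cases}j&j<d,\\ d-1&j=d,\\ j+2&j>d.\end{cases}
\]
A row with the sequence ON covers all clauses containing its literal.

\begin{lemma}\label{lem:normal}
\leavevmode
\begin{enumerate}
\item[(i)] Every state can be moved to one in which all rows are standard.
\item[(ii)] If the other rows cover every $k$, a row can be moved between
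{\upshape ON} and {\upshape OFF}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We treat one row at a time. Lowering an entry never destroys a covering. For
$j=1,\dots,d-1$ in turn, lower $p_j$ to $j$. The interval crossed is $I_j$ without
$Z_j=E_1$, so it is good, and admissibility is preserved. If $p_d\ge d$, continue in
the same way for $j=d,\dots,M$ to reach ON. If $p_d=d-1$, raise $p_j$ to $j+2$ for
$j=M,\dots,d+1$ in turn to reach OFF; the row stays off throughout. In both
cases the intervals crossed in the last stage do not contain $D$.

(ii) Starting from ON, raise $p_j$ to $j+2$ for $j=M,\dots,d$ in turn. No interval
crossed contains $D$. Then lower $p_d$ from $d+2$ to $d-1$. This crosses the good
interval $E_3,E_1,D$ and results in OFF.
\end{proof}

\begin{proposition}\label{prop:components}
There is a bijection between $\Hom_\cC(1,Y_\varphi)$ and the set of components of the
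solution graph of $\varphi$. Given a solution, a term for the morphism belonging to
its component can be computed in polynomial time.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:nets} we may work with classes of nets. For a net $x$, let
$\Lambda(x)$ be the set of literals whose rows are not off. Since every variable is
covered, $\Lambda(x)$ contains no complementary pair. Since every clause is covered,
$\Lambda(x)$ meets every clause. The assignments making all of $\Lambda(x)$ true
therefore form a non-empty subcube of the solution graph. Let $\kappa(x)$ be the
component containing it. A flip changes $\Lambda(x)$ by at most one literal, so the
subcubes before and after are nested. Hence $\kappa$ is defined on classes.

For a solution $\sigma$, let $c(\sigma)$ be the class of the state whose rows are ON
for true literals and OFF for false ones. Then $\kappa(c(\sigma))$ is the component
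of $\sigma$.

Every class has the form $c(\sigma)$. Indeed, by Lemma~\ref{lem:normal}(i) we may make
all rows standard. If both rows of a variable are then OFF, either of them is
redundant for covering, and Lemma~\ref{lem:normal}(ii) turns it ON.

Finally, let $\sigma,\sigma'$ be solutions differing only in the variable $v$. No
clause contains both literals of $v$, so every clause has a true literal of another
variable. By Lemma~\ref{lem:normal}(ii), we can first turn the ON row of $v$ to OFF
and then turn the other row of $v$ to ON. Thus $c(\sigma)=c(\sigma')$, and $c$ induces
an inverse of $\kappa$.

The reductions in the proof of Lemma~\ref{lem:intervals} construct a net in
$c(\sigma)$ in polynomial time. Its evaluation uses linearly many rules, each
contributing polynomially many structural morphisms.
\end{proof}

\section{Coherence theorems}\label{sec:thms}

\subsection{LD categories}
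Call a sequent \emph{unmixed} if neither of its sides contains both $1$ and $K$.
Equivalently, neither half of the circle carries both a token and a blank. Pieces of
unmixed sequents are unmixed.

\begin{lemma}\label{lem:redirect}
Let $x,y$ be dissections of an unmixed sequent, let $t$ be a fork, and put $g=y(t)$.
Define $x'$ from $x$ by moving to $g$ the chord of $t$ and every chord that crosses
$[t,g]$. Then $x'$ is a dissection.
\end{lemma}

\begin{proof}
Let $\ell$ be the number of links. Drawn as segments, the links cut the disc into
$\ell+1$ \emph{faces}, and every chord stays within a face.

\smallskip\noindent\emph{First case: there are no blanks.}
Suppose that there are $b$ tokens. Then there are $b+\ell$ regions and hence
$b+\ell-1$ forks. As there are $b+2\ell$ corners, there are $\ell+1$ gaps. Each face
contains a corner and therefore a gap, so it contains exactly one gap. Thus
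$x=y=x'$.

\smallskip\noindent\emph{Second case: there are no tokens.}
Now there are $\ell-1$ forks. Any two consecutive links are separated by a chord
running from one half of the circle to the other. So each of the $\ell-1$ inner faces
contains exactly one fork, and the outer faces contain none. Only the chord of $t$
is moved, and Lemma~\ref{lem:weight} applies.

\smallskip\noindent\emph{Third case: tokens and blanks both occur.}
By symmetry, assume that the tokens are on the lower half and the blanks on the upper
half. Then each region has exactly one lower leaf. A chord separating no link is
balanced if and only if, on one of its sides, the lower leaves outnumber the forks by
one.

Let $q_0,\dots,q_{k+1}$ be the gaps of the lower half from left to right, ends
included. Counting regions shows that the upper half has $k$ forks $s_1,\dots,s_k$.
The chord of $s_i$ has lower leaves on both sides, so it ends in some $q_j$ with
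$1\le j\le k$. To its left, the lower leaves outnumber the forks by $j-(i-1)$. Hence
$j=i$, and the chords $[s_i,q_i]$ belong to every dissection.

These chords and the links cut the disc into \emph{cells}. The remaining forks of a
cell lie on its lower arc. Its gaps lie on its upper arc, except possibly for a gap
$q_i$ at its left boundary and a gap $q_{i+1}$ at its right boundary. Order both forks
and gaps from left to right. By the count above, every chord from a fork to a gap of
the same cell is balanced. A dissection is therefore the same as a weakly increasing
map from forks to gaps in each cell.

If $t$ is one of the $s_i$, then $x'=x$. Otherwise $x'$ differs from $x$ only in the
cell of $t$. There it takes the value $\min(x(s),g)$ for $s<t$, the value $g$ at $t$,
and the value $\max(x(s),g)$ for $s>t$. This map is weakly increasing.
\end{proof}

\begin{theorem}\label{thm:cat}
An unmixed sequent of $\cC$ has at most one polymorphism. In particular, if neither
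$X$ nor $Y$ contains both units, there is at most one morphism $X\to Y$ in $\cC$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ev} it suffices to show that any two nets $x,y$ are equivalent. We
use induction on the number of forks; without forks there is nothing to prove. Let
$t$ be minimal in $y$, and form $x'$ as in Lemma~\ref{lem:redirect}. Since $y(t)$ is
exposed, every arrow of $x'$ is an arrow of $x$. Hence $x'$ is a net, and $x\sim x'$
by Lemma~\ref{lem:gather}. Split $x'$ and $y$ along their common chord $[t,y(t)]$ and
apply the induction hypothesis to the pieces.
\end{proof}

\subsection{Frobenius LD functors}
Erasing the letter $F$ turns a sequent of $\cD$ into a sequent of $\cC$. A leaf or
corner of the erased sequent is \emph{inner} if it comes from inside some $F(A)$, and
\emph{outer} otherwise.

\begin{theorem}\label{thm:fun}
Let $X,Y\in\cD$. Suppose that neither $X$ nor $Y$ contains both units, counting inner
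occurrences, and that every expression $F(A)$ in $X$ and $Y$ contains a generator.
Then there is at most one morphism $X\to Y$ in $\cD$.
\end{theorem}

\begin{proof}
We prove this for sequents. An \emph{$F$-net} is a non-crossing, acyclic system of
chords from the outer forks to outer gaps with the following property. Apart from
outer blanks, each region contains either a single outer token, or expressions
$F(A_1),\dots,F(A_m)$ above and $F(B_1),\dots,F(B_n)$ below for which a polymorphism
$A_1,\dots,A_m\to B_1,\dots,B_n$ exists. Here $m,n\ge1$ by the assumption on
generators, and the polymorphism is unique by Theorem~\ref{thm:cat}.

As in Section~\ref{sec:nets}, an $F$-net $x$ has a value $\ev(x)$, and by (F2) every
polymorphism arises in this way. The proof of Lemma~\ref{lem:ev} shows that a flip
preserves $\ev$ if it transfers only outer blanks from one region to another. By
choosing nets for the polymorphisms in its regions, we can extend every $F$-net to a
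dissection of the erased sequent.

Let $x,y$ be $F$-nets. If there is no outer fork, they coincide. Otherwise let $t$ be
minimal in $y$ and put $g=y(t)$. Move the chord of $t$, and all outer chords crossing
$[t,g]$, to $g$ one at a time, in the order given by the proof of
Lemma~\ref{lem:gather}. No arrow is created. We claim that each step transfers only
outer blanks. The theorem then follows by splitting along $[t,g]$ and using induction.

To prove the claim, extend $x$ and $y$ to dissections and go through the cases of
Lemma~\ref{lem:redirect}. Note that if an arc of one half lies between outer corners
and contains no generator, then all its leaves are outer. In the first case nothing
moves. In the second, $x(t)$ and $g$ bound such an arc, and its leaves are blanks.

In the third case, consider a step that moves an endpoint from $p$ to $g\ne p$. Both
are outer gaps of the cell of $t$. If both lie on the upper arc or are ends, we argue
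as in the second case. If one of them is $q_i$ and $s_i$ is outer, the endpoint also
slides along $[s_i,q_i]$. This outer chord is present at every step and shields the
leaves behind it, so again only outer blanks are transferred.

It remains to exclude that one of $p,g$ is an outer gap $q_i$ with $s_i$ inner. Say
the cell lies to the right of $[s_i,q_i]$. We show that every $F$-net joins all outer
forks of this cell to $q_i$, contradicting $p\ne g$. If not, let $s$ be the leftmost
exception. The leaves between $q_i$ and $s$ are outer tokens, and the forks between
them are outer and joined to $q_i$. Thus the token before $s$ lies in the same region
as the upper leaf after $s_i$. That leaf belongs to the expression $F(A)$ containing
$s_i$. But no region of an $F$-net contains both an outer token and such an
expression.
\end{proof}

\begin{example}\label{ex:lewis}
The assumption on generators is needed, for the reason familiar from lax monoidal
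functors \cite{Lew72}. Inserting $1\to F(1)$ on either side gives two morphisms
$F(1)\to F(1)\ot F(1)$. A Frobenius algebra over a field is a Frobenius LD functor from
the terminal category to vector spaces. It sends these morphisms to $z\mapsto z\ot1$
and $z\mapsto1\ot z$, which differ in dimension at least two.
\end{example}

\subsection{Objects containing both units}
We use the following theorem of Gopalan, Kolaitis, Maneva and Papadimitriou
\cite[\S3]{GKMP09}. For satisfiable formulas in $3$-conjunctive normal form, it is
PSPACE-complete to decide whether two given solutions lie in the same component of
the solution graph, and also whether that graph is connected.

Morphisms of $\cC$ are given as terms built from identities and structural morphisms
by $\circ$, $\ot$ and $\prt$, with all object subscripts written out.

\begin{theorem}\label{thm:hard}
The following problems are PSPACE-complete.
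\begin{enumerate}
\item[(i)] Given morphisms $f,g\colon X\to Y$ of $\cC$, decide whether $f=g$.
\item[(ii)] Given objects $X,Y$ of $\cC$, decide whether $\Hom_\cC(X,Y)$ has at most
one element.
\end{enumerate}
Both remain PSPACE-complete when $X=1$ and $Y$ contains no generator.
\end{theorem}

\begin{proof}
Hardness follows from Proposition~\ref{prop:components} and the theorem just quoted.

A net has polynomial size, and being a net can be checked in polynomial time.
Equivalence of two nets can therefore be decided nondeterministically in polynomial
space, by guessing one flip at a time. By Savitch's theorem
$\mathrm{NPSPACE}=\mathrm{PSPACE}$ \cite{Sav70}, it is decidable in PSPACE.

For (i), write $f$ and $g$ as composites of atomic morphisms. The constructions of
Lemma~\ref{lem:functor} give representatives of $f\cdot[\iota_X]$ and
$g\cdot[\iota_X]$ in polynomial time. By Theorem~\ref{thm:nets} and
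\eqref{eq:inverse}, these are equivalent if and only if $f=g$. For (ii), test all
pairs of nets on $X\vdash Y$ in turn.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $a$ be a generator. Every net on $a\vdash a\ot Y_\varphi$ splits into the pieces
$a\vdash a$ and $\vdash Y_\varphi$. Hence
$\Hom_\cC(a,a\ot Y_\varphi)\cong\Hom_\cC(1,Y_\varphi)$. So coherence fails, and both
problems are PSPACE-complete, even if the source contains no unit. Reflecting the
circle gives the same for targets without units. Thus, among conditions prescribing
which units may occur in the source and which in the target, that of
Theorem~\ref{thm:cat} is optimal. The same holds for Theorem~\ref{thm:fun}: replace
$a$ by $F(a)$, and observe that erasing $F$ defines a functor $\cD\to\cC$.
\end{remark}

\begin{remark}
The objects $1$ and $K$ are dual to each other, and objects with left and right duals
are closed under $\ot$ and $\prt$. The free LD category on the empty set is therefore
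a non-symmetric $*$-autonomous category \cite{CS97}. Consequently, it is also
PSPACE-hard to decide whether a formal diagram commutes in all Grothendieck--Verdier
categories.
\end{remark}

\end{document}
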